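# On-Off Systems with Strategic Customers: Short Proofs via the Cycle Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Liu and Yan (2025) study a fluid polling system whose customers join only if their wait is short enough. Their main theorem shows that some optimal exhaustive service policy holds the server at no more than one emptied queue. It also identifies that queue and leads to a $2n$-step algorithm. The original argument uses linear complementarity, explicit matrix inverses and linear programming duality. We give an elementary, self-contained proof: one scalar equation determines the equilibrium, and one inequality shows that no policy beats the best of an explicit finite list. This inequality also replaces a step of the original proof that fails as stated. For predetermined on and off durations, we obtain all nine equilibrium patterns from a single formula.

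## 1. Introduction

A traffic signal, like a machine that makes several products, attends to one queue at a time. Each queue therefore sees a server that is alternately `on` and `off`. Customers who foresee a long delay go elsewhere, so the schedule shapes the demand it has to serve. Sun, Liu and Yan (2025), henceforth SLY, analyze this interaction in a fluid model under two regimes:

1. in the *exogenous* regime, the planner fixes every `on` and `off` duration;
2. in the *endogenous* regime, the server empties each queue and then stays for a *post-clearance duration* chosen by the planner.

We regard the solution of the endogenous regime (SLY, Theorems 4 and 5) as the main theorem. It says that all post-clearance durations but one may be set to zero. The exception is a queue with the largest arrival rate among those that lose customers when the server never lingers. An optimal policy can then be computed in at most $2n$ steps.

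SLY reach this result through an $n$-dimensional linear complementarity problem. They use a least-element theorem for $Z$-matrices, invert principal submatrices, prove uniqueness by duality, deduce monotonicity, and differentiate the throughput piece by piece.

We need none of these steps. The queues interact only through the cycle length, which solves a scalar equation (Lemma 1). We compare an arbitrary policy with one that has a shorter cycle and lingers only at the designated queue (Lemma 2). The structure of an optimal policy, its existence and its value follow together.

We also reprove the other principal result of SLY, the description of equilibria in the exogenous regime (their Theorems 1 and 2). Its original proof uses seven lemmas and a separate calculation for each of five non-exhaustive cases. We write down one trajectory that covers every case and prove uniqueness by comparison.

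The results are due to SLY, and our contribution is the proofs. No result of SLY, or of any other cited work, is assumed.

**Organization of the Paper.** Section 2 credits earlier work and Section 3 fixes the model. Sections 4 and 5 treat the exogenous and endogenous regimes, and are independent of each other. Section 6 closes the paper. The proofs are in the Appendix; that of the main theorem is Appendix A.2.

## 2. Related Work

The theory of strategic joining goes back to Naor (1969); see Hassin and Haviv (2003) for a survey and Guo and Hassin (2011) for servers that take vacations. The closest work is SLY, and we know of no other proof of their theorems. We keep three of their ideas: classifying queues by the equilibrium without lingering, shifting post-clearance time to a queue with a higher arrival rate, and checking only breakpoints. Their pivoting procedure adapts that of Chandrasekaran (1970).

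*Polling Systems.* Balancing the server's time over one cycle is a standard device (Takagi 1986). Aurzada, Beck and Scheutzow (2012) use it for a server that may wait at empty queues, with customers who always join. For two unequally loaded queues and deterministic switchovers, they show that waiting at the lighter queue does not reduce the mean delay. Our treatment of the ratio objective is the usual linearization in fractional programming (Dinkelbach 1967).

*Fluid Queues and Reflection.* Reading service times from cumulative arrivals and capacity is classical (Newell 1982). In the exogenous regime, the queue length is a path confined between zero and a moving barrier. Our uniqueness proof is a periodic version of the standard comparison argument for such paths; see Burdzy, Kang and Ramanan (2009).

## 3. Model and Preliminaries

A server visits the queues $\mathcal N=\{1,\dots,n\}$ in a fixed cyclic order. Switchovers take a total time $\tau>0$ per cycle. Infinitesimal customers arrive at queue $i$ at rate $\lambda_i>0$. While the queue is `on`, those who have joined are served in order of arrival, at rate $\mu_i>\lambda_i$ if there is a backlog and immediately otherwise. Put $\rho_i=\lambda_i/\mu_i$.

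Let $q_i(t)$ be the queue length, let $L_i$ and $\bar L_i$ be the `on` and `off` durations, and let $C=L_i+\bar L_i$ be the cycle length. The waiting time $W_i(t)$ of a customer arriving at time $t$ lasts until the fluid ahead of her is gone and the server is `on`. Her patience is $\theta_i>0$.

**Definition 1 (Equilibrium Outcome).** A trajectory that repeats with each cycle is an *equilibrium outcome* if, at each queue $i$, all arrivals join when $W_i(t)<\theta_i$ and none join when $W_i(t)>\theta_i$. Any fraction may join at equality.

As in SLY, only periodic outcomes are considered. We extend them to all $t\in\mathbb R$ and ignore decisions on null sets of times. The two regimes are as follows.

1. *Exogenous Regime.* The durations $L_i,\bar L_i>0$ are given. An outcome is *exhaustive* if the queue is empty whenever the server leaves it.
2. *Endogenous Regime.* Here $n\ge2$ and the planner chooses $T=(T_i)_{i\in\mathcal N}$. The server leaves queue $i$ a time $T_i\ge0$ after emptying it, so nobody who joins is left behind. The objective is the throughput $\mathrm{Th}(T)$, the number of customers served per unit time. We allow $T_i=\infty$, which means serving queue $i$ forever and has throughput $\lambda_i$.

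We write $y^+=\max\{y,0\}$ and
$$h_i=\frac{\theta_i}{1-\rho_i}.$$
This is how long queue $i$ stays non-empty if it starts to fill $\theta_i$ before the server arrives and everyone joins until it is cleared.

## 4. Exogenous Regime

With fixed durations the queues do not interact, so we drop the index $i$. Let the `on` periods be $[mC,mC+L]$ for $m\in\mathbb Z$. Define
$$J=\min\{C,\ L+\theta,\ L/\rho\},\qquad d=\begin{cases}\theta,&J<C,\\ \bar L,&J=C.\end{cases}$$

**Theorem 1 (The Joining Window).** *There is an equilibrium outcome in which customers join exactly during the window $(-d,J-d)$ and its translates by multiples of $C$. The customer arriving at time $-d+u$, where $0<u<J$, is served at time*
$$g(u)=\max\{\rho u,\ u-d\}.$$
*This outcome is unique unless $\bar L<\theta$ and $L=\rho C$. In that case all customers join in every equilibrium outcome, and the queue lengths of any two outcomes differ by a constant.*

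Thus each `on` period serves one window of customers. The window cannot outlast a cycle, open more than $\theta$ before the visit, or overfill the visit. These restrictions give the three terms in $J$. The nine patterns of SLY differ only in where the ends of the window fall.

**Corollary 1 (The Nine Patterns).** *The outcome of Theorem 1 has post-clearance duration $\big(L-\rho d/(1-\rho)\big)^+$.*

*(i) If $\theta\le\bar L$ or $L\ge\rho C$, it is exhaustive and takes one of four forms.*

| Form | Parameters | Window | Peak queue |
|---|---|---|---|
| (a) | $\theta\le\bar L,\ L\ge\rho h$ | $(-\theta,\ L)$ | $\lambda\theta$ |
| (b) | $\theta\le\bar L,\ \rho\theta\le L<\rho h$ | $(-\theta,\ L/\rho-\theta)$ | $\lambda\theta$ |
| (c) | $\theta\le\bar L,\ L<\rho\theta$ | $(-\theta,\ L/\rho-\theta)$ | $\mu L$ |
| (d) | $\theta>\bar L,\ L\ge\rho C$ | $(-\bar L,\ L)$ | $\lambda\bar L$ |

*(ii) Otherwise it is non-exhaustive and $J=L/\rho$. Write $\theta=kC+r$ with $k$ an integer and $0\le r<C$. The minimum queue length is*
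$$\underline q=k\mu L+\lambda(r-\bar L)^+-\lambda(J-L-r)^+, \tag{1}$$
*and the window is placed as follows.*

| Case | Range of $r$ | Opens in | Closes in | $\zeta$ |
|---|---|---|---|---|
| 1 | $r\ge\max\{J,\bar L\}$ | `on` | next `off` | $C-r$ |
| 2 | $\bar L\le r\le J$ | `on` | next `on` | $J-r$ |
| 3 | $J\le r\le\bar L$ | `off` | same `off` | $\bar L-r$ |
| 4 | $J-L\le r\le\min\{J,\bar L\}$ | `off` | next `on` | $\bar L-r$ |
| 5 | $r\le J-L$ | `off` | next `off` | $J-L-r$ |

*Here $\zeta$ is the time from the server's preceding change of status to the opening of the window (Cases 1, 3, 4) or to its closing (Cases 2, 5).*

Theorem 1 and part (i) give Theorem 1 of SLY, with the panels labeled as in their Figure 2. Substituting $r=\theta-kC$ in part (ii) gives the intervals for $k$ and the formulas for $\zeta$ and $\underline q$ in their Theorem 2.

## 5. Endogenous Regime: Exhaustive Service Policies

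### 5.1. Equilibrium Analysis

Let $B_i$ be the time per cycle during which queue $i$ is non-empty.

**Lemma 1 (The Cycle Equation).** *Every finite $T\ge0$ has a unique equilibrium outcome. It is given by the unique solution with $C>\sum_iT_i$ of*
$$B_i=\min\{h_i,\ C-T_i\},\qquad C=\tau+\sum_i(T_i+\rho_iB_i). \tag{2}$$
*Its throughput satisfies*
$$C\cdot\mathrm{Th}(T)=\sum_i\lambda_i(T_i+B_i). \tag{3}$$

With $\alpha_i=B_i/h_i$, equations (2) and (3) are the problem $\mathsf{EQ}(T)$ and the objective of SLY. Eliminating the $B_i$ leaves a single equation in $C$.

Let $C_0$ be the cycle length under the *pure* exhaustive policy $T=0$. Define the *slack* in a cycle of length $x>0$ by
$$\sigma(x)=x-\tau-\sum_i\rho_i\min\{h_i,x\}.$$
We have $\sigma(C_0)=0$ by (2), and $\sigma(x)/x$ is strictly increasing. Hence
$$\sigma(x)\ge0\iff x\ge C_0. \tag{4}$$

Under $T=0$, all customers of queue $i$ join exactly when $h_i\ge C_0$. Fix any set $\mathcal I\subseteq\mathcal N$ such that
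$$h_i\ge C_0\ \text{ for } i\in\mathcal I,\qquad h_i\le C_0\ \text{ for } i\notin\mathcal I.$$
These are the equilibrium sets $\mathcal I(0)$ of SLY. Ties may be assigned either way.

### 5.2. Optimal Exhaustive Service Policy

If $\mathcal I\ne\mathcal N$, let $j$ be any maximizer of $\lambda_i$ over $i\notin\mathcal I$. For $x\ge C_0$, let $T^x$ be the policy that gives all the slack to queue $j$:
$$T^x_j=\sigma(x),\qquad T^x_i=0\ \text{ for } i\ne j.$$
In particular, $T^{C_0}=0$. Define
$$G(x)=\lambda_j\sigma(x)+\sum_i\lambda_i\min\{h_i,x\}.$$

**Lemma 2 (Shortening the Cycle).** *Suppose $\mathcal I\ne\mathcal N$.*

*(i) For every $x\ge C_0$, $\mathrm{Th}(T^x)=G(x)/x$.*

*(ii) Let $T$ be a finite policy with cycle length $C$. Put $U=\sum_{i\in\mathcal I}T_i$ and $x=C-U$. Then $x\ge C_0$ and*
$$C\cdot\mathrm{Th}(T)\le G(x)+U\sum_{i\in\mathcal I}\lambda_i. \tag{5}$$

Inequality (5) splits the cycle into two parts. A part of length $x$ does no better than the policy $T^x$. The rest is worth at most $\sum_{i\in\mathcal I}\lambda_i$ per unit time, and the pure policy already earns that much. The main theorem follows.

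**Theorem 2 (Optimal Post-Clearance Durations; SLY, Theorem 4).**

*(i) If $\mathcal I=\mathcal N$, the pure policy attains the first-best throughput $\sum_i\lambda_i$.*

*(ii) Otherwise, let $X=\{C_0\}\cup\{h_i:i\in\mathcal I\}$. The optimal throughput is*
$$V=\max\Big\{\lambda_j,\ \max_{x\in X}\frac{G(x)}{x}\Big\}.$$
*It is attained by serving queue $j$ forever or by some $T^x$ with $x\in X$. In particular, some optimal policy has $T_i=0$ for every $i\ne j$. If $\mathcal I=\emptyset$, it is optimal either to use the pure policy or to serve a queue of largest arrival rate forever.*

**Remark 1 (A Step in the Original Proof).** Step 1 of the proof in SLY asserts that resetting $T_i$ to zero for $i\in\mathcal I$, with the other durations fixed, never lowers the throughput. This can fail. Take $\tau=1$, $\lambda=(2,1)$, $\mu=(4,2)$ and $\theta=(3,1)$. Then $h=(6,2)$, $C_0=4$ and $\mathcal I=\{1\}$. The policies $(10,5)$ and $(0,5)$ have cycle lengths $20$ and $10$, and
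$$\mathrm{Th}(10,5)=\tfrac{39}{20}>\tfrac{19}{10}=\mathrm{Th}(0,5).$$
The last term of (5) accounts for this effect, and (5) is an equality at $T=(10,5)$.

We turn to computation. For $K\subseteq\mathcal N$, write $\rho(K)=\sum_{i\in K}\rho_i$. When $\rho(K)<1$, put
$$x_K=\frac{\tau+\sum_{i\notin K}\rho_ih_i}{1-\rho(K)}.$$
Let $\bar n\le n$ be the largest size of a set $K$ with $\rho(K)<1$.

**Algorithm 1 (Optimal Policy).**

1. Start with $K=\emptyset$. While some $i\notin K$ has $h_i>x_K$, add all such $i$ to $K$.
2. Set $\mathcal I=K$ and $C_0=x_K$. If $\mathcal I=\mathcal N$, return $T=0$. Otherwise choose $j$ as above.
3. For each $k\in\mathcal I$, compute $\sigma(h_k)$ and $G(h_k)/h_k$.
4. Return the best of the policies $T^{h_k}$, the pure policy, and serving queue $j$ forever.

This is the procedure of SLY in our variables. The quantity tested in their pivoting rule equals $x_K-h_i$, and their boundary value of $T_j$ for queue $k$ equals $\sigma(h_k)$. As in SLY, a *step* is one iteration of either loop.

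**Theorem 3 (Computation; SLY, Theorem 5).** *Algorithm 1 returns an optimal policy after at most $2\bar n$ closed-form steps.*

**Remark 2 (Rewards).** Once $\rho$ and $h$ are fixed, the proofs of Lemma 2 and Theorems 2 and 3 use the $\lambda_i$ only as positive weights in (3). If a customer of queue $i$ earns a reward $R_i>0$, replace each weight $\lambda_i$ by $R_i\lambda_i$. The same proofs then give the reward-maximizing versions in Appendix C of SLY.

## 6. Closing Remarks

Each regime is governed by one simple object: a joining window when the durations are fixed, and the cycle length when they respond to the customers. We have kept the standing assumptions of the main text of SLY, namely periodic outcomes and $\lambda_i<\mu_i$. We have not revisited their optimization of exogenous durations, although Theorem 1 supplies its input: a queue has $\lambda J$ customers served per cycle. It would be interesting to know whether the endogenous analysis remains one-dimensional when a queue may be visited several times per cycle.

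## Appendix A. Proofs

### A.1. Proofs in Section 4

**Proof of Theorem 1.**

*Existence.* If $J<C$, then $d=\theta$ and $J=\min\{L+\theta,L/\rho\}$. If $J=C$, then $d=\bar L\le\theta$, $J-d=L$ and $\rho J\le L$. In both cases $d\le\theta$ and $g(J)=L$.

So $g$ increases from $0$ to $L$, and it serves nobody before her arrival. It describes service at the full rate $\mu$ while $u<d/(1-\rho)$, and service on arrival afterwards. The windows are disjoint because $J\le C$. Hence the trajectory obeys the service rules, with each `on` period serving exactly one window.

A customer inside the window waits
$$g(u)-(u-d)=\big(d-(1-\rho)u\big)^+<\theta,$$
so she is right to join. Now consider an arrival at time $-d+u$ with $J<u<C$, in which case $d=\theta$. She is behind the whole window, whose service ends at time $L$, so she cannot be served before time $C$. Her wait would be at least $C-u+\theta>\theta$, so she is right not to join.

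*Uniqueness.* Let $\iota(t)$ be the indicator of the `on` periods, and put
$$Q(t)=\mu\int_t^{t+\theta}\iota(v)\,dv.$$
If $q(t)<Q(t)$, then $W(t)<\theta$ and all arrivals join. Moreover, $q\le Q$ in every equilibrium outcome. Indeed, everyone present at time $t$ has accepted a wait of at most $\theta$, and so is served by time $t+\theta$.

Let $q$ and $\tilde q$ be the queue lengths in two equilibrium outcomes. Both are Lipschitz. Where $q<\tilde q$, all arrivals join in the first outcome because $q<Q$, and the second queue is non-empty. At almost every such time, therefore,
$$q'\ \ge\ \lambda-\mu\iota\ \ge\ \tilde q'. \tag{6}$$
By symmetry, $|q-\tilde q|$ is non-increasing. Being periodic, it is constant.

Suppose the constant is positive, say $q<\tilde q$. Then (6) holds with equality almost everywhere, so all customers join in both outcomes. Integrating over a cycle gives $\lambda C=\mu L$. Finally, $Q(L)\ge\tilde q(L)>0$ forces $\theta>\bar L$. This is the exceptional case, in which $J=C$. ∎

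**Proof of Corollary 1.** The server catches up with the arrivals at $u=d/(1-\rho)$, if it does so at all. This happens at time $\rho d/(1-\rho)$, which gives the post-clearance duration.

The next window opens at time $C-d$, so $q(L)=0$ exactly when $d\le\bar L$. By the definitions of $J$ and $d$, this means $\theta\le\bar L$ or $L\ge\rho C$. In that case the peak is $q(0)=\lambda\min\{d,J\}$, and the first table lists the values of $J$ and $d$.

Otherwise $d=\theta$ and $L<J=L/\rho<C$, so each window holds $\mu L$ customers. The window served in the $k$th `on` period is $(-r,J-r)$.

- It opens in the `off` period $[-\bar L,0]$ if $r\le\bar L$, and in the preceding `on` period if $r\ge\bar L$.
- It closes in $[-\bar L,0]$, $[0,L]$ or $[L,C]$ according as $r\ge J$, $J-L\le r\le J$ or $r\le J-L$.

Since $J-L<\bar L$, five combinations remain. They form the second table, and $\zeta$ is read off from the endpoints.

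The queue is shortest when the server leaves, so $\underline q=q(L)$. By time $L$, windows $0,\dots,k$ have admitted $(k+1)\mu L-\lambda(J-r-L)^+$ customers. Window $k+1$ opens at $C-r$ and has admitted $\lambda(r-\bar L)^+$. No later window has opened. Subtracting the $\mu L$ customers of window $0$, who have been served, gives (1). ∎

### A.2. Proofs in Section 5

**Proof of Lemma 1.** Let the server leave queue $i$ empty at time $-\bar L_i$ and return at time $0$. Until it leaves again,
$$W_i(t)=(-t)^++q_i(t)/\mu_i.$$
Put $a_i=\min\{\theta_i,\bar L_i\}$. Nobody joins during $(-\bar L_i,-a_i)$, because the wait exceeds $\theta_i$. At time $-a_i$ the wait is $a_i\le\theta_i$. Whatever the customers do, it then falls at rate at least $1-\rho_i$ until it reaches zero, where it stays. Hence everybody joins from time $-a_i$ until the server leaves, and the rate is exactly $1-\rho_i$.

It follows that $B_i=a_i/(1-\rho_i)$ and $L_i=\rho_iB_i+T_i$, and that $\lambda_i(B_i+T_i)$ customers are served per cycle. This gives (3) and the second equation in (2).

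Since $\bar L_i=C-T_i-\rho_iB_i$, the relation $(1-\rho_i)B_i=\min\{\theta_i,\bar L_i\}$ says that $B_i\le h_i$ and $B_i\le C-T_i$, with at least one equality. This is the first equation in (2). Conversely, given a solution of (2) with $C>\sum_iT_i$, the joining pattern just described is an equilibrium outcome.

In terms of $E=C-\sum_iT_i>0$, system (2) reads
$$1=\frac{\tau}{E}+\sum_i\rho_i\min\Big\{\frac{h_i}{E},\ 1+\frac{\sum_{k\ne i}T_k}{E}\Big\}.$$
The right side decreases continuously and strictly from $\infty$ to $0$, so there is exactly one solution. ∎

**Proof of Lemma 2.** (i) We have
$$x-\sigma(x)=\tau+\sum_i\rho_i\min\{h_i,x\}\ge C_0\ge h_j.$$
Hence $C=x$ and $B_i=\min\{h_i,x\}$ solve (2) for $T^x$. Now apply (3).

(ii) Let $E=C-\sum_iT_i$. By (2), $B_i\ge\min\{h_i,E\}$ and $E=\tau+\sum_i\rho_iB_i$. So $\sigma(E)\ge0$, and (4) gives $x\ge E\ge C_0$.

For $i\notin\mathcal I$ we have $h_i\le C_0\le E\le C-T_i$, so $B_i=h_i=\min\{h_i,x\}$. For $i\in\mathcal I$ we have $C-T_i\ge x$, so $B_i\ge\min\{h_i,x\}$. Therefore
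$$\sigma(x)\ \ge\ x-\tau-\sum_i\rho_iB_i\ =\ \sum_{i\notin\mathcal I}T_i .$$
By the choice of $j$,
$$\sum_{i\notin\mathcal I}\lambda_i(T_i+B_i)\le\lambda_j\sigma(x)+\sum_{i\notin\mathcal I}\lambda_i\min\{h_i,x\}.$$
For $i\in\mathcal I$, since $T_i\le U$,
$$T_i+B_i=\min\{h_i+T_i,\ x+U\}\le\min\{h_i,x\}+U.$$
Substituting the last two bounds into (3) gives (5). ∎

**Proof of Theorem 2.** (i) Under $T=0$ every $B_i$ equals $C_0$, so $\mathrm{Th}(0)=\sum_i\lambda_i$.

(ii) The function $G$ is affine between consecutive points of $X$, and it has slope $\lambda_j\le V$ beyond the last one. Since $G(x)\le Vx$ on $X$, the same bound holds for all $x\ge C_0$. Also,
$$\sum_{i\in\mathcal I}\lambda_i\le G(C_0)/C_0\le V.$$
For every finite $T$, inequality (5) now gives
$$C\cdot\mathrm{Th}(T)\le Vx+VU=VC.$$
Serving a queue $i$ forever yields $\lambda_i$. This is at most $\sum_{k\in\mathcal I}\lambda_k\le V$ if $i\in\mathcal I$, and at most $\lambda_j\le V$ otherwise.

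So no policy exceeds $V$. By Lemma 2(i), one of the listed policies attains it. If $\mathcal I=\emptyset$, then $X=\{C_0\}$ and $j$ has the largest arrival rate of all queues, which gives the last claim. ∎

**Proof of Theorem 3.** For $K\subseteq\mathcal N$, put
$$\ell_K(x)=(1-\rho(K))\,x-\tau-\sum_{i\notin K}\rho_ih_i .$$
Then $\ell_K\le\sigma$, and $x_K$ is the zero of $\ell_K$. Let $S=\{i:h_i>C_0\}$. We have $\ell_S(C_0)=\sigma(C_0)=0$, so $\rho(S)<1$, $|S|\le\bar n$ and $x_S=C_0$.

Suppose $K\subseteq S$, as is true initially. Then $\sigma(x_K)\ge\ell_K(x_K)=0$, so $x_K\ge C_0$ by (4). Hence the first loop adds only members of $S$.

When the loop stops, $h_i\le x_K$ for all $i\notin K$. This gives $\ell_S(x_K)\le\ell_K(x_K)=0$, so $x_K\le C_0$ and no member of $S$ is left outside $K$.

The first loop thus ends with $K=S$ after at most $|S|$ steps, and the second loop takes $|S|$ steps. The output is optimal by Theorem 2 with $\mathcal I=S$. ∎
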